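\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathpazo}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Fset}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\minrank}{minrk}
\DeclareMathOperator{\linspan}{span}

\begin{document}

\title{{\bf A Parity Proof of the Topological Bounds\\ on the Orthogonality Dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haviv used the Borsuk--Ulam theorem to show that two classical lower bounds on the chromatic number, the colorability defect and B\'ar\'any's bound, also yield lower bounds on the orthogonality dimension and the minrank of graphs. Alishahi and Meunier later sharpened his results and extended them to all fields. We give a short proof of both bounds, over every field, that relies on no topological theorem and on no discrete substitute such as the lemmas of Tucker and Fan. Apart from basic linear algebra, its only tool is a lemma on partial red--blue colorings, which we prove by two double counts.
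\end{abstract}

\section{Introduction}

Let $G$ be a graph and let $\Fset$ be a field. Vectors $u_i \in \Fset^m$, one for each vertex $i$, form an {\em orthogonal representation} of $G$ if none of them is orthogonal to itself, while $\langle u_i,u_j\rangle=0$ whenever $i$ and $j$ are distinct and non-adjacent. The least $m$ that allows such vectors is the {\em orthogonality dimension} $\xi_\Fset(G)$. The {\em minrank} $\minrank_\Fset(G)$ is a relaxation of it, recalled in Section~\ref{sec:minrank}. These parameters originate in the work of Lov\'asz~\cite{Lovasz79} and Haemers~\cite{Haemers81} on the Shannon capacity, and $\xi_\Cset$ also governs the one-round quantum communication complexity of promise equality problems~\cite{deWolf}.

Replacing colors by standard basis vectors shows that $\xi_\Fset(\overline{G}) \leq \chi(G)$, so one may ask which lower bounds on $\chi(G)$ remain valid for $\xi_\Fset(\overline{G})$. Haviv~\cite{Haviv19} studied this question for two of the bounds that grew out of Lov\'asz's solution of Kneser's conjecture~\cite{Lovasz78}: the combinatorial bound of Dol'nikov~\cite{Dolnikov88} and K\v{r}\'{\i}\v{z}~\cite{Kriz92}, and the geometric bound of B\'ar\'any~\cite{Barany78} (see also~\cite{MZ04}). This paper gives an elementary and self-contained proof of Haviv's two theorems.

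\subsection{The Bounds}

Throughout, $\calF$ is a family of nonempty subsets of $[d]=\{1,\ldots,d\}$, and $K(\calF)$ is the graph on $\calF$ whose edges are the pairs of disjoint sets. A {\em coloring} is a pair $(R,B)$ of disjoint subsets of $[d]$. The elements of $R$ are red, those of $B$ are blue, and the others are white.

\begin{definition}
The {\em $2$-colorability defect} $\cd_2(\calF)$ is the least number of white elements in a coloring $(R,B)$ for which neither $R$ nor $B$ contains a member of $\calF$.
\end{definition}

\begin{theorem}\label{thm:cd}
For every family $\calF$ of nonempty subsets of $[d]$ and every field $\Fset$,
\[ \xi_\Fset(\overline{K(\calF)}) \geq \cd_2(\calF) \qquad\mbox{and}\qquad \minrank_\Fset(\overline{K(\calF)}) \geq \frac{\cd_2(\calF)}{2}. \]
\end{theorem}

For the geometric bound, let $\Sph^{t-2}$ be the unit sphere of $\R^{t-1}$. Its open hemispheres are the sets $\{y \in \Sph^{t-2} \mid \langle x,y\rangle>0\}$ with $x \neq 0$.

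\begin{theorem}\label{thm:geo}
Let $\calF$ be a family of nonempty subsets of $[d]$, let $t \geq 2$, and let $y_1,\ldots,y_d \in \Sph^{t-2}$. Assume that each open hemisphere contains $\{y_i \mid i \in A\}$ for at least one $A \in \calF$. Then for every field $\Fset$,
\[ \xi_\Fset(\overline{K(\calF)}) \geq t \qquad\mbox{and}\qquad \minrank_\Fset(\overline{K(\calF)}) \geq \frac{t}{2}. \]
\end{theorem}

Writing $c$ for $\cd_2(\calF)$ or for $t$, the bounds proved in~\cite{Haviv19} are $\xi_\R \geq c$, $\xi_\Cset \geq c/2$, and $\minrank_\R \geq \sqrt{c/2}$. All three follow from the statements above, the last because $m^2 \geq m$ for every integer $m$. The stronger statements are due to Alishahi and Meunier~\cite{AM21}, and our contribution is the proof.

\subsection{The Proof and Earlier Work}

Given a representation $(u_A)_{A \in \calF}$, each coloring determines two subspaces, spanned by the vectors of the red sets and of the blue sets. We seek a coloring for which the sum of their dimensions is large. To find one, we maintain a family of colorings that is closed under exchanging red and blue, split it into two opposite halves, and pass to the colorings that have one more colored element and extend an odd number of members of each half. A parity count shows that the family never becomes empty. If the split depends only on the two subspaces, then each new coloring extends two old ones with different subspaces, and so a dimension is gained in every round.

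Both earlier proofs rest on the Borsuk--Ulam theorem. Haviv~\cite{Haviv19}, following Greene~\cite{Greene02} and B\'ar\'any~\cite{Barany78}, applies it to a continuous map built from the representation, with separate arguments for $\xi_\R$, $\xi_\Cset$, and $\minrank_\R$. Alishahi and Meunier~\cite{AM21} treat all fields at once. They apply a Fan-type lemma from~\cite{AHM17} to the Hom complex of the graph and obtain a more general bound, in terms of the cross-index, which we do not address. Theorems~\ref{thm:cd} and~\ref{thm:geo} then follow from the comparisons between topological bounds in~\cite{MZ04,STZ13}. Our argument needs none of these results, and it involves no continuous map on a sphere, general position, subdivision, or alternating chain. The entire proof of Theorem~\ref{thm:cd} consists of Lemmas~\ref{lemma:half} and~\ref{lemma:grow} and a few lines that combine them.

Several ingredients come from earlier work. Adding the dimensions of two spans, and telling the spans apart by a linear order, is the idea of~\cite{AM21}. Partial colorings take the place of the sphere in the proofs of Matou\v{s}ek~\cite{Matousek04} and Ziegler~\cite{Ziegler02} for the chromatic number, which go through Tucker's lemma. Lemma~\ref{lemma:half} is a counting form of a classical fact about projective spaces (see Remark~\ref{rem:top}), and its last step is the induction over hemispheres of Tucker~\cite{Tucker46} and Fan~\cite{Fan52}. Related arguments modulo $2$ appear in Walker's homological version of the Borsuk--Ulam theorem~\cite{Walker83}, in the coloring obstructions of Babson and Kozlov~\cite{BK03}, and in the recent proofs of Norine's conjecture by Wu and Yang~\cite{WY26} and by Djaljapayan~\cite{Dj26}. The last of these also imposes linear equations one at a time, as we do in Lemma~\ref{lemma:fit}.

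\subsection{Outline}
Section~\ref{sec:prelim} proves the parity lemma and fixes the linear-algebraic notation. Section~\ref{sec:bounds} derives the two theorems and specializes them to the Kneser and Schrijver graphs.

\section{Preliminaries}\label{sec:prelim}

\subsection{A Parity Lemma}

The {\em support} of a coloring $\sigma=(R,B)$ is $R \cup B$, its {\em size} is $|R \cup B|$, and its {\em opposite} is $-\sigma=(B,R)$. A coloring $\tau=(R',B')$ {\em extends} $\sigma$, written $\sigma \preceq \tau$, if $R \subseteq R'$ and $B \subseteq B'$. For a family $\calC$ of colorings, put $-\calC=\{-\sigma \mid \sigma \in \calC\}$.

\begin{definition}\label{def:essential}
For $k \in [d]$, a family $\calC$ of colorings of size $k$ is {\em $k$-essential} if
\begin{enumerate}
  \item[(a)] $\calC=-\calC$,
  \item[(b)] every coloring of size $k+1$ extends an even number of members of $\calC$, and
  \item[(c)] the number of pairs $\{\sigma,-\sigma\} \subseteq \calC$ with support $[k]$ is odd.
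\end{enumerate}
A {\em half} of $\calC$ is a subfamily with exactly one coloring from each pair $\{\sigma,-\sigma\} \subseteq \calC$.
\end{definition}

By~(c), an essential family is nonempty. The family of all colorings of size $1$ is $1$-essential: a coloring of size $2$ extends two of its members, and a single pair has support $\{1\}$.

\begin{lemma}\label{lemma:half}
Let $\calH$ be a half of a $k$-essential family $\calC$, where $k<d$. Then there is a $(k+1)$-essential family, each of whose members extends both a member of $\calH$ and a member of $-\calH$.
\end{lemma}

\begin{proof}
Let $\calC'$ consist of the colorings of size $k+1$ that extend an odd number of members of $\calH$. Since $\calC$ is the disjoint union of $\calH$ and $-\calH$ and satisfies~(b), we get the same family if we use $-\calH$ in place of $\calH$. This proves the claim about extensions and shows that $\calC'$ satisfies~(a).

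For every set $T$ of colorings of size $k+1$, the definition of $\calC'$ gives
\[ |\calC' \cap T| \;\equiv\; \bigl|\{(\sigma,\tau) \in \calH \times T \mid \sigma \preceq \tau\}\bigr| \pmod 2. \]
For~(b), fix a coloring $\rho$ of size $k+2$, and let $T$ consist of the colorings of size $k+1$ that $\rho$ extends. A coloring $\sigma \in \calH$ lies in two pairs if $\sigma \preceq \rho$, and in none otherwise. Hence $|\calC' \cap T|$ is even.

For~(c), let $T$ consist of the colorings with support $[k+1]$ in which $k+1$ is red. These represent the opposite pairs with support $[k+1]$, so we have to show that $|\calC' \cap T|$ is odd. A coloring $\sigma \in \calH$ with support $[k]$ has exactly one extension in $T$, and by~(c) for $\calC$ the number of such $\sigma$ is odd. Any other $\sigma \in \calH$ with an extension in $T$ has exactly two, since the element that remains to be colored lies in $[k]$ and may take either color.
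\end{proof}

In particular, starting from size $1$ and choosing halves arbitrarily, we obtain a $k$-essential family for every $k \in [d]$.

\begin{remark}\label{rem:top}
The following interpretation explains the origin of the lemma and is not used below. The colorings of positive size are the faces of the boundary of the cross-polytope, and the $k$-essential families are the cocycles that represent the nonzero class in $H^{k-1}(\R\mathrm{P}^{d-1};\mathbb{Z}_2)$. Passing from $\calC$ to $\calC'$ multiplies this class by the generator of $H^1$.
\end{remark}

\subsection{Minrank}\label{sec:minrank}

We write $\langle u,v\rangle=\sum_i u_iv_i$. Over $\Cset$ the Hermitian product $\sum_i u_i\overline{v_i}$ may be used instead, and everything below holds for both. In all cases, a subspace $U$ of $\Fset^m$ satisfies $\dim U+\dim U^\perp=m$.

\begin{definition}
Consider the matrices $M$ over $\Fset$, indexed by the vertices of a graph $G$, that have no zero on the diagonal and satisfy $M_{i,j}=0$ whenever $i$ and $j$ are distinct and non-adjacent. The least rank of such a matrix is $\minrank_\Fset(G)$.
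\end{definition}

A matrix of rank $m$ can be factored as $M_{i,j}=\langle u_i,v_j\rangle$ with $u_i,v_j \in \Fset^m$. Thus for $m=\minrank_\Fset(\overline{K(\calF)})$ there are vectors $u_A,v_A \in \Fset^m$, $A \in \calF$, such that
\begin{equation}\label{eq:rep}
\langle u_A,v_A\rangle \neq 0 \mbox{ for all } A, \qquad \langle u_{A'},v_A\rangle=0 \mbox{ whenever } A \cap A'=\emptyset.
\end{equation}
An orthogonal representation of $\overline{K(\calF)}$ is the special case in which $v_A=u_A$ for all $A$.

\section{Bounds on the Orthogonality Dimension and the Minrank}\label{sec:bounds}

Fix vectors in $\Fset^m$ that satisfy~\eqref{eq:rep}. For $S \subseteq [d]$ let
\[ U(S)=\linspan\{u_A \mid A \in \calF,\ A \subseteq S\}, \]
and define the {\em weight} of a coloring $(R,B)$ as $\dim U(R)+\dim U(B)$. Every weight is at most $2m$. For an orthogonal representation we have $U(B) \subseteq U(R)^\perp$, so every weight is at most $m$. It therefore suffices to find a coloring of weight at least $\cd_2(\calF)$ for Theorem~\ref{thm:cd}, and one of weight at least $t$ for Theorem~\ref{thm:geo}. Both will come from the next lemma.

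\begin{lemma}\label{lemma:grow}
If all members of some $k$-essential family have weight at least $w$, for an integer $w \geq 1$, then some coloring has weight at least $w+d-k$.
\end{lemma}

\begin{proof}
We use induction on $d-k$. For $k=d$, any member of the family will do. Let $k<d$.

Every member $(R,B)$ of the family has $U(R) \neq U(B)$. Indeed, its weight is positive, so one side, say $R$, contains some $A \in \calF$. By~\eqref{eq:rep}, the vector $v_A$ is orthogonal to $U(B)$ but not to $U(R)$. Hence, if we fix any linear order $<$ on the finitely many subspaces $U(S)$, the members with $U(R)<U(B)$ form a half $\calH$.

Let $\tau$ belong to the $(k+1)$-essential family given by Lemma~\ref{lemma:half}, so that $\tau$ extends some $\sigma \in \calH$ and some $\sigma' \in -\calH$. The red and blue subspaces of $\tau$ contain the corresponding subspaces of $\sigma$ and of $\sigma'$. If $\tau$ had weight at most $w$, all these containments would be equalities. This is impossible, because the red subspace precedes the blue one for $\sigma$ and follows it for $\sigma'$. So all members of the new family have weight at least $w+1$, and the induction hypothesis applies.
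\end{proof}

\subsection{Proof of Theorem~\ref{thm:cd}}

\begin{proof}[Proof of Theorem~\ref{thm:cd}]
Put $c=\cd_2(\calF) \leq d$. We may assume that $c \geq 1$. Take any $(d-c+1)$-essential family. Each of its members has only $c-1$ white elements, so it makes some set of $\calF$ entirely red or entirely blue, and thus has weight at least $1$. By Lemma~\ref{lemma:grow}, some coloring has weight at least $1+d-(d-c+1)=c$.
\end{proof}

\subsubsection{The Kneser Graph}

Let $s \geq 1$ and $d \geq 2s$. When $\calF$ consists of all $s$-subsets of $[d]$, the graph $K(\calF)$ is the Kneser graph $K(d,s)$. We recover the following result of~\cite{Lovasz78,Haviv19,AM21}, which includes Kneser's conjecture.

\begin{corollary}\label{cor:kneser}
Over every field, $\xi_\Fset(\overline{K(d,s)})=\chi(K(d,s))=d-2s+2$.
\end{corollary}

\begin{proof}
A coloring with at most $d-2s+1$ white elements has $s$ red elements or $s$ blue ones. Theorem~\ref{thm:cd} therefore gives $d-2s+2 \leq \xi_\Fset(\overline{K(d,s)}) \leq \chi(K(d,s))$. Conversely, the map $A \mapsto \min(A \cup \{d-2s+2\})$ takes different values on disjoint $s$-sets, so $\chi(K(d,s)) \leq d-2s+2$.
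\end{proof}

\subsection{Proof of Theorem~\ref{thm:geo}}

In the proof of Theorem~\ref{thm:cd}, the halves in the first rounds were arbitrary. We now use each of these rounds to impose a linear equation. Say that a vector $z \in \R^d$ {\em fits} a coloring $(R,B)$ if $z \neq 0$, every $i$ with $z_i>0$ is in $R$, and every $i$ with $z_i<0$ is in $B$. Such a vector fits every extension of $(R,B)$ as well. The vectors that fit a given coloring form a convex set, since no two of them have opposite signs in any coordinate.

\begin{lemma}\label{lemma:fit}
Let $k \in [d]$, and let $L$ be a subspace of $\R^d$ of codimension $k-1$. Then there is a $k$-essential family, each of whose members is fitted by a vector of $L$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=1$, take all colorings of size $1$. For $k>1$, write $L=L' \cap \ker\ell$, where $L'$ has codimension $k-2$ and $\ell$ is a linear functional, and take a $(k-1)$-essential family for $L'$. If $z$ fits $\sigma$ then $-z$ fits $-\sigma$. We can thus choose a half $\calH$ such that each member of $\calH$ is fitted by some $z \in L'$ with $\ell(z) \geq 0$, and each member of $-\calH$ by some $z' \in L'$ with $\ell(z') \leq 0$. A member of the family given by Lemma~\ref{lemma:half} is fitted by one vector of each kind, and hence by every point of the segment between them. This segment meets $L$.
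\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geo}]
Let $L$ be the image of the linear map $x \mapsto (\langle x,y_1\rangle,\ldots,\langle x,y_d\rangle)$ from $\R^{t-1}$ to $\R^d$. For $x \neq 0$, apply the assumption to the hemispheres of $x$ and of $-x$. It shows that the image of $x$ is positive on some set of $\calF$ and negative on another. In particular, the map is injective, so $\dim L=t-1$. Moreover, a coloring $(R,B)$ fitted by a vector of $L$ has a set of $\calF$ inside each of $R$ and $B$, so its weight is at least $2$. Lemma~\ref{lemma:fit} now gives a $(d-t+2)$-essential family whose members all have weight at least $2$. By Lemma~\ref{lemma:grow}, some coloring has weight at least $2+d-(d-t+2)=t$.
\end{proof}

\subsubsection{The Schrijver Graph}

For $s \geq 1$ and $d \geq 2s$, let $\calF$ consist of the $s$-subsets of $[d]$ with no two cyclically consecutive elements. Then $K(\calF)$ is the Schrijver graph $S(d,s)$, an induced subgraph of $K(d,s)$. Schrijver~\cite{Schrijver78} constructed points $y_1,\ldots,y_d \in \Sph^{d-2s}$ such that each open hemisphere contains $\{y_i \mid i \in A\}$ for some $A \in \calF$. With these points, Theorem~\ref{thm:geo} gives the lower bound in the following result of~\cite{Haviv19,AM21}, and Corollary~\ref{cor:kneser} gives the upper bound.

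\begin{corollary}
Over every field, $\xi_\Fset(\overline{S(d,s)})=d-2s+2$.
\end{corollary}

\end{document}
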